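\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\md}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\den}{\operatorname{den}}
\def\sumx{\sideset{}{^\star}\sum}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

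\title[The Sixth Moment with Nebentypus in a Short Progression]
{The Sixth Moment of $\GL_2$ $L$-functions with Nebentypus in a Short Progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the holomorphic newforms $f$ of fixed weight and arbitrary level $q$ whose nebentypus lies in a progression $\chi\psi, \chi\psi^2, \dots, \chi\psi^M$ of distinct characters, or in a coset with $M$ elements. We show that the sixth moment of $L(1/2,f)$ obeys the mean Lindel\"of bound whenever $M \ge \sqrt q$. For prime $q$, this was previously known only for essentially the full group of characters. The main step is a variance estimate for the ternary divisor function in arithmetic progressions with an arbitrary linear phase, which we deduce from Young's large sieve for rationals.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k \ge 2$. For a Dirichlet character $\chi$ modulo $q$, let $\CH(q,\chi)$ be the set of holomorphic newforms of weight $k$, level $q$, and nebentypus $\chi$. This set has $O(q^{1+\eps})$ elements, and it is empty unless $\chi(-1) = (-1)^k$. For $f \in \CH(q,\chi)$ write
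\[
f(z) = \sum_{n \ge 1} \lambda_f(n) n^{(k-1)/2} e(nz), \qquad L(s,f) = \sum_{n \ge 1} \frac{\lambda_f(n)}{n^s},
\]
with $\lambda_f(1)=1$ and $e(z) = \exp(2\pi i z)$, and put
\[
\CM(\chi) = \sum_{f \in \CH(q,\chi)} |L(1/2,f)|^6 .
\]
The Lindel\"of hypothesis predicts $\CM(\chi) \ll q^{1+\eps}$, whereas the classical large sieve gives $\CM(\chi) \ll q^{3/2+\eps}$.

For prime $q$, and under mild conditions on $k$, Djankovi\'c \cite{Dja} confirmed the prediction on average over all characters:
\begin{equation}\label{eq: full}
\sum_{\chi \md q} \CM(\chi) \ll q^{2+\eps}.
\end{equation}
This was refined by Chandee--Li \cite{CL1} and Stucky \cite{Stu}, and extended to the eighth moment by Chandee--Li \cite{CL2}.

One would like to know how few characters suffice. In the spectral aspect, the counterpart of \eqref{eq: full} is Young's theorem \cite{You1} on $L$-values at the special points $1/2+it_j$, with the spectral parameter $t_j \le T$ in the role of $\chi$. For the $\GL_3 \times \GL_2$ second moment, Qi \cite{Qi} shortened Young's average to an interval of length $\sqrt T$; see also Li \cite{Li}. Kumar, Mallesham, and Panigrahy \cite{KMP} obtained an analogue of Qi's theorem for levels that factor suitably as $M_1M_2$. For prime level, however, no mean Lindel\"of bound seems to have been known for any specified set of $q^{1-\delta}$ characters.

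Our main result is that $\sqrt q$ characters are enough, for every level and every progression.

\begin{thm}\label{thm: main}
Let $q \ge 1$. Let $X$ be a set of $M$ Dirichlet characters modulo $q$ which is either a progression $\{\chi_0\psi^j : 1 \le j \le M\}$ or a coset of a subgroup. Then
\begin{equation}\label{eq: main}
\sum_{\chi \in X}\, \sum_{f \in \CH(q,\chi)} |L(1/2,f)|^6 \ll_{k,\eps} (M + \sqrt q\,)\, q^{1+\eps}.
\end{equation}
In particular, the mean Lindel\"of bound $Mq^{1+\eps}$ holds for $M \ge \sqrt q$.
\end{thm}

For comparison, interpolation between the fourth moment and the eighth moment of \cite{CL2} gives $M^{1/2}q^{3/2+\eps}$ for prime $q$. So at $M = \sqrt q$ the exponent drops from $7/4$ to $3/2$.

Iwaniec and Li \cite{IL} discovered that the expected large sieve inequality is false for families with varying nebentypus. We replace it by an inequality that remembers the distribution of the sequence in arithmetic progressions. For a finite sequence $\CA = \{a_n\}$, real $\alpha$, and $C>0$, define $\|\CA\|^2 = \sum_n |a_n|^2$ and
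\begin{equation}\label{eq: def V}
V(\CA; C, \alpha) = \sum_{c \le C}\, \sum_{b \md c} \bigg| \sum_{n \equiv b \md c} a_n e\Big(\frac{\alpha n}{c}\Big) \bigg|^2 .
\end{equation}
For a function $w$ on the characters modulo $q$, write
\[
w(\chi) = \sumx_{h \md q} \widehat w(h) \chi(h), \qquad \|w\|_1 = \sum_{\chi} |w(\chi)|, \qquad \|\widehat w\|_1 = \sum_h |\widehat w(h)| .
\]

\begin{thm}\label{thm: sieve}
Let $w \ge 0$, let $N \ge 1$, and let $\CA$ be supported on $[N, 8N]$. Then
\begin{multline*}
\sum_{\chi \md q} w(\chi) \sum_{f \in \CH(q,\chi)} \bigg| \sum_n a_n \lambda_f(n) \bigg|^2 \\
\ll_{k,\eps} q^{1+\eps} \Big( \|w\|_1 \|\CA\|^2 + \|\widehat w\|_1 \sup_{\alpha \in \BR} V(\CA; 2N/q, \alpha) \Big).
\end{multline*}
\end{thm}

Most of our work goes into bounding \eqref{eq: def V} for the ternary divisor function. Given $W_1, W_2, W_3 \in C_c^\infty[1,2]$ and $N_1,N_2,N_3 \ge 1/2$, set
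\begin{equation}\label{eq: def t}
t_n = \sum_{n_1n_2n_3 = n} W_1\Big(\frac{n_1}{N_1}\Big) W_2\Big(\frac{n_2}{N_2}\Big) W_3\Big(\frac{n_3}{N_3}\Big), \qquad N = N_1N_2N_3 .
\end{equation}
Let $S(n,0;r)$ denote the Ramanujan sum and $\tau(r)$ the number of divisors of $r$.

\begin{thm}\label{thm: variance}
Let $N \ge 1$. There are smooth functions $\rho_r$ supported on $[N,8N]$, with
\begin{equation}\label{eq: rho}
x^j \rho_r^{(j)}(x) \ll_j \tau(r)/r \qquad (j \ge 0),
\end{equation}
such that the following holds. Put
\begin{equation}\label{eq: def t sharp}
t_n^\sharp = \sum_{r \le \sqrt N} S(n,0;r) \rho_r(n), \qquad \CT = \{t_n - t_n^\sharp\}.
\end{equation}
Then, uniformly for real $\alpha$ and $C \ge 1$,
\begin{equation}\label{eq: variance}
V(\CT; C, \alpha) \ll_\eps \big(CN + N^{4/3}\big) (CN)^\eps .
\end{equation}
\end{thm}

For $C = 1$ this is the classical minor arc bound $N^{2/3+\eps}$. For $C \ge N^{1/3}$ it gives square-root cancellation on average, for each individual $\alpha$. A sketch of the whole argument is in \S \ref{sec: sketch}.

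\subsection{Comparison with Earlier Approaches}
Theorem \ref{thm: sieve} is the easier of the two ingredients. We prove it by counting the overlaps in a Poincar\'e series, a well-known route to the large sieve (compare \cite{Duk}). The off-diagonal terms are majorized by a positive quadratic form through the AM--GM inequality. This is the device used by Qi \cite[Theorem 2]{Qi} in the spectral aspect, where the variables are first separated by an identity of Luo \cite{Luo}. The subtraction of a truncated Ramanujan expansion in \eqref{eq: def t sharp} is also familiar; see for example Vaughan \cite{Vau}.

The new difficulty is the uniformity in $\alpha$. The values that occur are close to $h/q$, with $h$ in the support of $\widehat w$. For the full average they are close to $0$. For the characters modulo a large divisor of $q$, they are close to fractions with small denominator. In both cases \eqref{eq: def V} is accessible to the Vorono\"i formula. For a progression modulo a prime, the fractions $h/q$ have no such structure, and the Vorono\"i formula does not shorten the sum. Instead we apply the Poisson formula to just one of the three variables. This produces a sum over the fractions lying in a short interval around $\alpha$. They have large height, but an element of $\GL_2(\BZ)$ carries them to fractions of small height, and there Young's large sieve for rationals \cite{You2} is optimal.

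\subsection{Remarks}
The length $\sqrt q$ marks the convexity barrier. Indeed, a single term of \eqref{eq: main} recovers $L(1/2,f) \ll q^{1/4+\eps}$, and the bound $Mq^{1+\eps}$ for $M = q^{1/2-\delta}$ would give a new proof of subconvexity for arbitrary nebentypus (compare \cite{DFI}). We do not cross this barrier. Our proof also depends on the factorization in \eqref{eq: def t}, so it does not cover the cuspidal $\GL_3$ forms treated in \cite{KMP}.

The case of subgroups in Theorem \ref{thm: main} gives the mean Lindel\"of bound for every group $\Gamma$ with $\Gamma_1(q) \subset \Gamma \subset \Gamma_0(q)$ and $[\Gamma_0(q) : \Gamma] \ge q^{1/2-o(1)}$. One example is $\Gamma_0(n^2) \cap \Gamma_1(n)$, which is conjugate to the principal congruence subgroup $\Gamma(n)$. The sixth moment over its newforms is therefore $O(n^{3+\eps})$.

\subsection{Aside: the Mean Square over the Nebentypus}
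What we actually prove is that, for every $w \ge 0$,
\begin{equation}\label{eq: weighted}
\sum_{\chi \md q} w(\chi) \CM(\chi) \ll_{k,\eps} q^{1+\eps} \big( \|w\|_1 + \sqrt q\, \|\widehat w\|_1 \big).
\end{equation}
By Cauchy--Schwarz and Parseval, the bracket is at most $2 \big(q \sum_\chi w(\chi)^2\big)^{1/2}$. The choice $w = \CM$ thus gives another strengthening of \eqref{eq: full}.

\begin{cor}
For every $q \ge 1$ we have $\sum_{\chi \md q} \CM(\chi)^2 \ll_{k,\eps} q^{3+\eps}$.
\end{cor}

\subsection*{Notation}
We write $n \sim N$ for $N < n \le 2N$, and $\one[P]$ for the indicator of a condition $P$. A star restricts a sum to reduced residues or to primitive characters. The reduced denominator of $\xi \in \BQ$ is $\den \xi$. The small number $\eps > 0$ may change from line to line. Implied constants may depend on $k$ and $\eps$. In each estimate, they depend on the $W_i$ polynomially through the sup-norms of finitely many derivatives. A term is negligible if it is smaller than every fixed negative power of $N$ (in \S \ref{sec: variance}) or of $q$ (in \S \ref{sec: proof}).

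\section{Preliminaries}

\subsection{Newforms}
The following facts about $f \in \CH(q,\chi)$ are standard; see \cite[Chapters 5 and 14]{IK}. We have Deligne's bound $|\lambda_f(n)| \le \tau(n)$ and the Hecke relations
\begin{align}
\label{eq: Hecke 1} \lambda_f(m)\lambda_f(n) &= \sum_{l \mid (m,n)} \chi(l) \lambda_f(mn/l^2), \\
\label{eq: Hecke 2} \lambda_f(mn) &= \sum_{l \mid (m,n)} \mu(l)\chi(l) \lambda_f(m/l)\lambda_f(n/l).
\end{align}
By the Rankin--Selberg method and the bound $L(1, \mathrm{Ad}\, f) \ll q^\eps$,
\begin{equation}\label{eq: norm}
\|f\|^2 = \int_{\Gamma_0(q) \backslash \BH} |f(z)|^2 y^k \,\nd\mu(z) \ll q^{1+\eps}, \qquad \nd\mu(z) = \frac{\nd x\, \nd y}{y^2}.
\end{equation}
The function $\Lambda(s,f) = (\sqrt q/2\pi)^s \Gamma(s+(k-1)/2) L(s,f)$ is entire and satisfies $\Lambda(s,f) = \epsilon_f \overline{\Lambda(1-\bar s, f)}$ with $|\epsilon_f| = 1$. Equivalently, there is $\eta_f$ with $|\eta_f|=1$ such that
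\begin{equation}\label{eq: Voronoi}
\sum_m \lambda_f(m) F(m) = \frac{2\pi \eta_f}{\sqrt q} \sum_m \overline{\lambda_f(m)} \int_0^\infty F(x) J_{k-1}\Big(4\pi \sqrt{mx/q}\Big) \nd x
\end{equation}
for all $F \in C_c^\infty(0,\infty)$.

\subsection{Lattice Points}
By a \emph{body} we mean a compact convex subset of $\BR^2$ that is symmetric about the origin and has positive area.

\begin{lem}\label{lem: lattice}
Let $\CB$ be a body of area $P$. There is a basis $\bv_1, \bv_2$ of $\BZ^2$ such that $|xy| \le P$ whenever $x\bv_1 + y\bv_2 \in \CB$. If $\CB$ contains two linearly independent points of $\BZ^2$, then it contains $O(P)$ points of $\BZ^2$.
\end{lem}

\begin{proof}
Choose a basis attaining the successive minima $\lambda_1 \le \lambda_2$ of $\CB$. Minkowski's theorem gives $2 \le \lambda_1\lambda_2 P \le 4$. Any two points of $\CB$ have determinant at most $P/2$ in absolute value. Hence $|x| \le \lambda_2 P/2 \le 2/\lambda_1$ and $|y| \le \lambda_1 P/2 \le 2/\lambda_2$, so that $|xy| \le \lambda_1\lambda_2P^2/4 \le P$. If $\lambda_2 \le 1$, then the number of lattice points is $O(1/\lambda_1\lambda_2) = O(P)$.
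\end{proof}

\subsection{Young's Large Sieve for Rationals}
Our essential external input is the main theorem of \cite{You2}, in the following special case: for $R, P \ge 1$ and any complex numbers $\beta(x,y)$,
\begin{equation}\label{eq: Young}
\sum_{r \le R}\ \sumx_{\chi \md r} \bigg| \sum_{\substack{0 < |xy| \le P \\ (x,y) = 1}} \beta(x,y) \chi(x) \overline{\chi}(y) \bigg|^2 \ll (R^2 + P)^{1+\eps} \|\beta\|^2,
\end{equation}
where $\|\beta\|^2 = \sum |\beta(x,y)|^2$. (Young works with positive $x,y$ and includes an integration against $(x/y)^{it}$. The signs are handled one quadrant at a time, and an integration of bounded length is removed by Sobolev's inequality.)

We need a version for an arbitrary body, however thin. For $\beta$ of finite support in $\BZ^2$, put
\[
E(\beta; R) = \sum_{r \le R}\ \sumx_{b \md r} \bigg| \sum_{\substack{u,\, m \\ (u,r) = 1}} \beta(u,m)\, e\Big(\frac{b m \bar u}{r}\Big) \bigg|^2 ,
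\]
where $u \bar u \equiv 1 \md r$.

\begin{lem}\label{lem: thin}
If $\beta$ is supported on the primitive lattice points of a body of area $P$, and $R \ge 1$, then $E(\beta;R) \ll (R^2+P)^{1+\eps} \|\beta\|^2$.
\end{lem}

\begin{proof}
\emph{Step 1: an invariant majorant.} Give $\BP_r = \BP^1(\BZ/r\BZ)$ the uniform probability measure. Call a function on $\BP_r$ \emph{new} if it is orthogonal to all functions that factor through $\BP_{r/p}$ for some prime $p \mid r$. With $\Psi$ running over an orthonormal basis of the new functions, define
\[
\CN_r(\beta) = \sum_{\Psi} \bigg| \sum_{\bv} \beta(\bv) \Psi(\bv) \bigg|^2 = \sum_{\bv, \bv'} \beta(\bv) \overline{\beta(\bv')} K_r(\bv,\bv').
\]
Here $K_r$ is the reproducing kernel of the new space. By the Chinese remainder theorem, $K_r = \prod_{p^\nu \| r} K_{p^\nu}$.

The functions $\one[(u,r)=1]\, e(bm\bar u/r)$, with $(b,r)=1$, are mutually orthogonal and have norm at most $1$. They are new, because a function that factors through $\BP_{r/p}$ has period $r/p$ in the affine coordinate $m \bar u$. Therefore $E(\beta;R) \le \sum_{r \le R} \CN_r(\beta)$.

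The new space is stable under $\GL_2(\BZ)$, so $\CN_r$ is unaffected by a change of basis of $\BZ^2$. By Lemma \ref{lem: lattice} we may thus assume that $\beta(x,y)$ is supported on $|xy| \le P$. The four primitive points with $xy=0$ contribute $O(R^2\|\beta\|^2)$, since $K_r(\bv,\bv) \le |\BP_r|$. So we also assume that $xy \ne 0$ on the support.

\emph{Step 2: a local inequality.} Let $r = p^\nu$. For $0 \le j \le \nu$ and $\chi$ primitive modulo $p^{\nu-j}$, define functions on $\BP_r$ by
\[
\Psi_{j,\chi}(x,y) = \one[p^j \mid x]\, \chi(x/p^j) \overline\chi(y), \qquad \Xi(x,y) = \one[p^{\nu-1} \mid x].
\]
Define $\Psi'_{j,\chi}$ and $\Xi'$ by interchanging $x$ and $y$. When $j = \nu$, the character is trivial and we omit it.

Partition $\BP_r$ according to the pair of greatest common divisors $(x,r)$, $(y,r)$. On the part where $(x,r) = p^j < r$ and $(y,r)=1$, the functions $\chi(x/p^j)\overline\chi(y)$, with $\chi$ modulo $p^{\nu-j}$, form an orthogonal basis. Each has squared norm $\asymp p^{-j}$. It is new if $\chi$ is primitive, and it factors through $\BP_{r/p}$ if $\chi$ is imprimitive and $j \le \nu-2$. The same holds with $x$ and $y$ interchanged. Only the indicator functions of the parts with $j \ge \nu-1$ remain. The new functions in their span are generated by
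\[
p\Psi_\nu - \Xi, \qquad p\Psi_\nu' - \Xi',
\]
where the coefficient $p$ is replaced by $p+1$ if $\nu=1$. For $\nu \ge 2$ these two functions are orthogonal, with squared norm $\asymp p^{2-\nu}$. For $\nu=1$ their Gram matrix has eigenvalues $p \pm 1$.

Write $[\Psi]$ for the kernel $\Psi(\bv)\overline{\Psi(\bv')}$. We have shown that, in the sense of positive semi-definite kernels and with an absolute constant $B$,
\[
K_{p^\nu} \le B \sum_{j=0}^\nu p^j \sumx_{\chi \md{p^{\nu-j}}} \big( [\Psi_{j,\chi}] + [\Psi'_{j,\chi}] \big) + B p^{\nu-2} \big( [\Xi] + [\Xi'] \big).
\]

\emph{Step 3: summation.} By the Schur product theorem, these inequalities may be multiplied over the primes dividing a general $r$. This gives
\[
\CN_r(\beta) \ll r^\eps \sum_{s d_1 d_2 l = r} \frac{d_1d_2}{l} \sumx_{\chi \md s} \bigg| \sum_{x,y} \beta(d_1x, d_2y) \chi(x) \overline\chi(y) \bigg|^2 ,
\]
where $l$ is the product of the primes at which $\Xi$ or $\Xi'$ is chosen. For fixed $d_1,d_2,l$ we apply \eqref{eq: Young}, with $R/d_1d_2$ and $P/d_1d_2$ in place of $R$ and $P$. Thus
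\[
\sum_{r \le R} \CN_r(\beta) \ll (R^2+P)^{1+\eps} \sum_{l \le R} \frac 1 l \sum_{d_1,d_2} \sum_{x,y} |\beta(d_1x,d_2y)|^2 ,
\]
and the divisor bound completes the proof.
\end{proof}

\begin{lem}\label{lem: thin 2}
Let $|\beta| \le 1$ be supported on non-zero lattice points $(u,m)$ of a body $\CB$ of area $P$, all with $\gcd(u,m) \le J$. Then, for $R \ge 1$,
\[
E(\beta;R) \ll (R+P+J)^\eps \big( R^2P + P^2 + R^2J^2 \big).
\]
\end{lem}

\begin{proof}
For $j \le J$, put $\beta_j(\bv) = \beta(j\bv)$ if $\bv$ is primitive, and $\beta_j(\bv)=0$ otherwise. The class $m\bar u$ is unchanged when $(u,m)$ is multiplied by an integer prime to $r$. Hence Minkowski's inequality gives $E(\beta;R)^{1/2} \le \sum_{j \le J} E(\beta_j;R)^{1/2}$. If the support of $\beta_j$ lies on a line through the origin, then it has at most two points, and $E(\beta_j;R) \ll R^2$. Otherwise $\|\beta_j\|^2 \ll P/j^2$ by Lemma \ref{lem: lattice} for the body $j^{-1}\CB$, and Lemma \ref{lem: thin} gives $E(\beta_j;R) \ll (R^2+P)^{1+\eps}P/j^2$. Now sum over $j$.
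\end{proof}

\section{Analysis for the Twisted Variance: Proof of Theorem \ref{thm: variance}}\label{sec: variance}

Put $T(\theta) = \sum_n t_n e(n\theta)$ and $T^\sharp(\theta) = \sum_n t_n^\sharp e(n\theta)$. We shall often use the following form of \eqref{eq: def V}, where $A(\theta) = \sum_n a_n e(n\theta)$:
\begin{equation}\label{eq: V dual}
V(\CA;C,\alpha) = \sum_{c \le C} \frac 1 c \sum_{y \md c} \Big| A\Big(\frac{\alpha+y}{c}\Big) \Big|^2 .
\end{equation}

\subsection{Sums without the Zero Frequency}
For $F \in C_c^\infty(\BR)$ and a periodic function $\phi$ on $\BZ$ with mean value $\mathbb{E}\phi$, define the bilinear forms
\[
\Sigma[F,\phi] = \sum_n F(n)\phi(n), \qquad I[F,\phi] = \mathbb{E}\phi \cdot \int F(x) \nd x, \qquad \Sigma^\flat = \Sigma - I .
\]
They have two evident properties.
\begin{enumerate}
\item[(a)] If $\phi$ is supported on $g\BZ$, then all three forms are unchanged when $F(x)$ and $\phi(n)$ are replaced by $F(gx)$ and $\phi(gn)$.
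\item[(b)] If $\phi$ is the indicator of $g\BZ$, then $|\Sigma^\flat[F,\phi]| \le \int |F'(x)| \nd x$.
\end{enumerate}
For $F \in C_c^\infty(\BR^3)$ and $\phi$ periodic on $\BZ^3$, we write $\Sigma_i$, $I_i$, $\Sigma_i^\flat$ for these operations in the $i$-th variable. Operations in different variables commute. Set $\Delta = \Sigma_1^\flat \Sigma_2^\flat \Sigma_3^\flat$. In this context we abbreviate $n = n_1n_2n_3$, and we put
\[
F_\beta(x_1,x_2,x_3) = e(\beta x_1x_2x_3) \prod_{i=1}^3 W_i(x_i/N_i).
\]

\begin{lem}\label{lem: main term}
There are smooth functions $\rho_r$, supported on $[N,8N]$ and satisfying \eqref{eq: rho}, such that for all $\xi \in \BQ$ and $\beta \in \BR$,
\[
T(\xi+\beta) = \Delta[F_\beta, e(\xi n)] + \widehat\rho_{\den \xi}(\beta), \qquad \widehat\rho_r(\beta) = \int \rho_r(x) e(\beta x) \nd x .
\]
\end{lem}

\begin{proof}
Let $r = \den\xi$. The difference $\Sigma_1\Sigma_2\Sigma_3 - \Delta$ is a signed sum of seven products, each containing some $I_i$. Consider one that contains $I_3$, say. This operation replaces $e(\xi n)$ by $\one[r \mid n_1n_2]$, and $F_\beta$ by
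\[
\int \frac{W_1(x_1/N_1) W_2(x_2/N_2)}{x_1x_2} W_3\Big(\frac{x}{x_1x_2N_3}\Big) e(\beta x) \nd x .
\]
Apply the remaining two operations under the integral sign. We obtain the integral of $e(\beta x)$ against a smooth function of $x$, which is supported on $[N,8N]$ and depends on $\xi$ only through $r$. To bound it and its derivatives, note that
\[
\one[r \mid n_1n_2] \le \sum_{d_1d_2 = r} \one[d_1 \mid n_1]\, \one[d_2 \mid n_2],
\]
and that each of $\Sigma_i$ and $I_i$ gives mass at most $2N_i/d_i$ to the multiples of $d_i$ in $[N_i,2N_i]$. This proves \eqref{eq: rho}.
\end{proof}

We use these $\rho_r$ in \eqref{eq: def t sharp}. Then $t_n, t_n^\sharp \ll N^\eps$. Partial integration and the Poisson formula give
\begin{equation}\label{eq: rho hat}
\widehat\rho_r(\beta) \ll_j \frac{\tau(r) N}{r (1+N|\beta|)^{j}}, \qquad T^\sharp(\theta) = \sum_{\xi \in \BQ,\ \den\xi \le \sqrt N} \widehat\rho_{\den\xi}(\theta-\xi).
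\end{equation}

\subsection{Removal of the Main Term}
It suffices to bound the contribution to \eqref{eq: variance} of a dyadic range $c \sim C$, with $C \ge 1/2$. If $C > N$, then each class modulo $c$ contains $O(1)$ terms of $\CT$, and the contribution is $O(CN^{1+\eps})$. So let $\delta = C/N \le 1$. Define a norm on $\BR^2$ by
\[
\|(u,m)\| = \max\big( |u|, |u\alpha - m|/\delta \big).
\]
By Dirichlet's theorem there is a lattice point $(u_0,m_0)$ with $u_0 \ge 1$ and norm at most $\delta^{-1/2}$. Put $\alpha_0 = m_0/u_0$, and call a lattice point $(u,m)$ \emph{regular} if $m \ne u\alpha_0$. For such a point,
\begin{equation}\label{eq: repulsion}
1 \le |um_0 - mu_0| = |u(m_0 - u_0\alpha) + u_0(u\alpha - m)| \le 2\sqrt\delta\, \|(u,m)\| .
\end{equation}
Consequently, for all $U>0$,
\begin{equation}\label{eq: count}
\#\{ (u,m) \text{ regular} : \|(u,m)\| \le U \} \ll \delta U^2 .
\end{equation}
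Indeed, if this set is non-empty, then by \eqref{eq: repulsion} the ball of radius $2U$ also contains $(u_0,m_0)$, and Lemma \ref{lem: lattice} applies.

For $c \sim C$ and $0 \le y < c$, write
\[
\theta = \frac{\alpha+y}{c} = \xi_0 + \beta, \qquad \xi_0 = \frac{\alpha_0+y}{c}, \qquad \beta = \frac{\alpha-\alpha_0}{c}.
\]
By Lemma \ref{lem: main term} and \eqref{eq: rho hat},
\begin{equation}\label{eq: split}
T(\theta) - T^\sharp(\theta) = \Delta[F_\beta, e(\xi_0 n)] - \sum_{\xi \ne \xi_0,\ \den\xi \le \sqrt N} \widehat\rho_{\den\xi}(\theta-\xi) + O(N^{1/2+\eps}).
\end{equation}
The error term accounts for $\widehat\rho_{\den\xi_0}(\beta)$ when $\den\xi_0 > \sqrt N$. Its contribution to \eqref{eq: V dual} is $O(CN^{1+\eps})$.

The fractions $\xi$ in \eqref{eq: split} are $1/N$-spaced. Those with $|\theta-\xi| > N^{\eps-1}$ contribute negligibly, and $O(N^\eps)$ remain. If $\xi = a/u$ is one of these, in lowest terms, put $m = ac - uy$. Then $(u,m)$ is regular because $\xi \ne \xi_0$. Its norm is at most $2N^\eps u$, because $u\alpha - m = uc(\theta-\xi)$. Given $c,u,m$, there are at most $\gcd(u,c)$ possibilities for the pair $y,a$. So the sum over $\xi$ contributes to \eqref{eq: V dual} at most
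\[
N^\eps \sum_{\substack{(u,m) \text{ regular},\ 1 \le u \le \sqrt N \\ \|(u,m)\| \le 2N^\eps u}} \frac{N^2}{u^2} \sum_{c \sim C} \frac{\gcd(u,c)}{c} \ll \delta N^{2+\eps} = CN^{1+\eps},
\]
by \eqref{eq: count} in dyadic ranges of $u$.

Finally, $\beta$ does not depend on $y$. By orthogonality in $y$, the first term of \eqref{eq: split} therefore contributes
\begin{equation}\label{eq: V flat}
V^\flat = \sum_{c \sim C}\, \sum_{b \md c} \big| \Delta\big[F_\beta,\ \one[n \equiv b \md c]\, e(\alpha_0 n/c)\big] \big|^2 .
\end{equation}
It remains to show that $V^\flat \ll (CN + N^{4/3})N^\eps$.

\subsection{Reduction to Primitive Classes}
Let $g = \gcd(b,c)$, and write $c = gr$ and $b = gb'$, so that $(b',r)=1$. The congruence in \eqref{eq: V flat} implies $g \mid n_1n_2n_3$, a condition that depends only on the three numbers $\gcd(n_i,g)$. M\"obius inversion gives
\[
\one[g \mid n_1n_2n_3] = \sum_{\substack{g_1,g_2,g_3 \mid g \\ g \mid g_1g_2g_3}} \nu(g_1,g_2,g_3) \prod_{i=1}^3 \one[g_i \mid n_i], \qquad |\nu| \le \tau(g)^3 .
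\]
Fix $g,g_1,g_2,g_3$, and set
\begin{equation}\label{eq: parameters}
l = g_1g_2g_3/g, \qquad L_i = N_i/g_i, \qquad R = C/g, \qquad \text{so that } \ lL_1L_2L_3 = N/g .
\end{equation}
By (a) we may replace $n_i$ by $g_in_i$. The congruence becomes $ln \equiv b' \md r$. It has no solution unless $(l,r)=1$, in which case $\bar l b'$ runs over the reduced classes with $b'$. Thus we are led to
\[
Z = \sum_{r \sim R}\ \sumx_{b \md r} \big| \Delta[G_r, \phi_{r,b}] \big|^2 ,
\]
where
\[
G_r = e\Big(\frac{l(\alpha-\alpha_0)x_1x_2x_3}{r}\Big) \prod_{i=1}^3 W_i\Big(\frac{x_i}{L_i}\Big), \qquad \phi_{r,b} = \one[n \equiv b \md r]\, e\Big(\frac{l\alpha_0 n}{r}\Big).
\]
We shall prove that
\begin{equation}\label{eq: Z}
Z \ll N^\eps \big( CN/g^2 + (N/g)^{4/3} \big).
\end{equation}
The required bound for $V^\flat$ then follows by Cauchy--Schwarz in $g_1,g_2,g_3$ and summation over $g$.

By symmetry we may assume that $L_3$ is the largest of the $L_i$. Then
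\begin{equation}\label{eq: L1L2}
(L_1L_2)^2 \le (N/g)^{4/3}.
\end{equation}
Some of the $L_i$ may be less than $1$; the estimates below hold regardless. We expand
\begin{equation}\label{eq: expand}
\Delta = \Sigma_1\Sigma_2\Sigma_3^\flat - I_1\Sigma_2\Sigma_3^\flat - \Sigma_1 I_2 \Sigma_3^\flat + I_1I_2\Sigma_3^\flat .
\end{equation}

\subsection{The Integrated Terms}
Consider a term of \eqref{eq: expand} that contains $I_1$. Write $l\alpha_0 = m'/u'$ in lowest terms. The mean of $\phi_{r,b}$ over $n_1$ vanishes unless
\begin{equation}\label{eq: condition}
u' \mid n_2n_3, \qquad (n_2n_3, r) = 1,
\end{equation}
in which case it equals $r^{-1} e(b m' \overline{u'}/r)$. This value is independent of $n_2$ and $n_3$. For fixed $n_2$, the indicator of \eqref{eq: condition} is a signed sum of at most $\tau(r)$ divisibility conditions on $n_3$.

The integral of $G_r$ over $x_1$ has the form
\[
L_1 W_2(x_2/L_2) W_3(x_3/L_3) \widehat W_1(\gamma x_2x_3)
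\]
for some real $\gamma$. The Fourier transform $\widehat W_1$ has bounded variation on $\BR$, so the variation of this function in $x_3$ is $O(L_1)$, uniformly in $\gamma$ and $x_2$. We apply (b) in the third variable and estimate the second trivially. The term is then $O(\tau(r)L_1L_2/r)$, and the same holds for $\Sigma_1I_2\Sigma_3^\flat$. Hence the last three terms of \eqref{eq: expand} contribute $O(N^\eps (L_1L_2)^2)$ to $Z$, which is admissible by \eqref{eq: L1L2}.

\subsection{Poisson Summation and the Large Sieve}
For the first term of \eqref{eq: expand}, put $u = n_1n_2$, which must be prime to $r$. The Poisson formula reads
\[
\sum_{n_3 \equiv b\bar u \md r} W_3\Big(\frac{n_3}{L_3}\Big) e\Big(\frac{l\alpha u n_3}{r}\Big) = \sum_{m \in \BZ} e\Big(\frac{bm\bar u}{r}\Big) \int W_3\Big(\frac{rt}{L_3}\Big) e\big(t(lu\alpha - m)\big) \nd t .
\]
The operation $I_3$ gives exactly the term with $m = lu\alpha_0$ if this is an integer, and zero otherwise. So $\Sigma_3^\flat$ retains precisely those $m$ for which $(lu,m)$ is regular.

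Up to a negligible error, we may restrict $(u,m)$ to the body
\[
\CB = \big\{ (u,m) : |u| \le 4L_1L_2, \ |lu\alpha - m| \le N^\eps R/L_3 \big\},
\]
whose area is $P \asymp N^\eps L_1L_2R/L_3$. After this truncation we move the integral outside. Its range is $t \asymp L_3/R$, and the factor $W_3(rt/L_3)$ is bounded and free of $u,m$. By Minkowski's inequality, the contribution to $Z$ is
\begin{equation}\label{eq: Z1}
\ll \frac{L_3^2}{R^2} \sup_t E(\beta_t; 2R).
\end{equation}
Here $\beta_t$ is supported on the points $(u,m) \in \CB$ with $u \ge 1$ and $(lu,m)$ regular, where it is given by
\[
\beta_t(u,m) = e\big(t(lu\alpha-m)\big) \sum_{n_1n_2=u} W_1\Big(\frac{n_1}{L_1}\Big) W_2\Big(\frac{n_2}{L_2}\Big) \ll N^\eps .
\]

Let $(u,m)$ be such a point and $j = \gcd(u,m)$. By \eqref{eq: parameters} we have $lL_1L_2 = R/\delta L_3 = N/gL_3$, so that $\|(lu,m)\| \ll N^{1+\eps}/gL_3$. The point $(lu/j, m/j)$ is regular, so \eqref{eq: repulsion} gives $j \le J$ with
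\[
J^2 \ll N^\eps \delta \Big(\frac{N}{gL_3}\Big)^2 = N^\eps \frac{CN}{g^2L_3^2}.
\]
By Lemma \ref{lem: thin 2}, the expression \eqref{eq: Z1} is
\[
\ll N^\eps \frac{L_3^2}{R^2} \big( R^2P + P^2 + R^2J^2 \big) \ll N^\eps \Big( L_1L_2L_3R + (L_1L_2)^2 + \frac{CN}{g^2} \Big).
\]
Since $L_1L_2L_3R \le CN/g^2$, this and \eqref{eq: L1L2} prove \eqref{eq: Z}. The proof of Theorem \ref{thm: variance} is complete.

\section{The Large Sieve with Varying Nebentypus}

Let $w \ge 0$. Put $v(h) = \frac12 (|\widehat w(h)| + |\widehat w(-h)|)$ if $(h,q)=1$, and $v(h)=0$ otherwise. As $w$ is real,
\begin{equation}\label{eq: v}
v(h) = v(-h) = v(\bar h), \qquad \sum_{h \md q} v(h) = \|\widehat w\|_1 .
\end{equation}
We also introduce the smooth positive function
\[
\omega(x) = x^{(k-1)/2} \int_1^2 y^{k/2-2} \exp(-2\pi xy) \nd y \qquad (x>0).
\]

\subsection{Application of Poincar\'e Series}

\begin{lem}\label{lem: Poincare}
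Let $\CA$ be supported on $[N,8N]$ and $A(\theta) = \sum_n a_n e(n\theta)$. Then
\begin{multline*}
\sum_{\chi \md q} w(\chi) \sum_{f \in \CH(q,\chi)} \frac{1}{\|f\|^2} \bigg| \sum_n a_n \omega\Big(\frac nN\Big) \lambda_f(n) \bigg|^2 \\
\le \|w\|_1 \|\CA\|^2 + \sum_{h \md q} v(h) \sum_{c \le 2N/q} \frac 1c \sum_{y \md c} \int_{-2}^2 \Big| A\Big(\frac{h+t+qy}{cq}\Big) \Big|^2 \nd t .
\end{multline*}
\end{lem}

\begin{proof}
Let $\mathcal S$ be the strip $1/N \le \operatorname{Im} z \le 2/N$. Let $\Gamma_\infty$ be the stabilizer of $\infty$ in $\Gamma_0(q)$; it contains $-1$. Write $(cq,d)$ for the bottom row of $\gamma \in \Gamma_0(q)$. For $\chi(-1) = (-1)^k$, define
\[
\Phi(z) = \one[z \in \mathcal S]\, y^{-k/2}\, \overline{A(-x)}, \qquad P_\chi(z) = \sum_{\gamma \in \Gamma_\infty \backslash \Gamma_0(q)} \frac{\overline\chi(d)\, \Phi(\gamma z)}{(cqz+d)^k},
\]
where $z = x+iy$. The function $y^{k/2}|P_\chi|$ is bounded on $\Gamma_0(q)\backslash\BH$. Unfolding gives
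\[
\langle f, P_\chi \rangle = \sqrt N \sum_n a_n \omega(n/N) \lambda_f(n).
\]
By Bessel's inequality, the left side of the lemma is at most $N^{-1} \sum_\chi w(\chi) \|P_\chi\|^2$, the sum being over $\chi(-1) = (-1)^k$.

Next we unfold $\|P_\chi\|^2$. The trivial coset contributes $N\|\CA\|^2/2$. For the other cosets we sum over $\chi$ first, using
\[
\bigg| \sum_{\chi(-1) = (-1)^k} w(\chi) \overline\chi(d) \bigg| = \frac{\varphi(q)}{2} \big| \widehat w(d) + (-1)^k \widehat w(-d) \big| \le q\, v(d).
\]
With $\Phi_0 = y^{k/2}|\Phi|$, their total contribution is at most
\[
q \sum_{\substack{\gamma \in \Gamma_\infty \backslash \Gamma_0(q) / \Gamma_\infty \\ c \ne 0}} v(d) \int_{\BH} \Phi_0(z) \Phi_0(\gamma z) \nd\mu(z).
\]
The AM--GM inequality gives
\[
2\Phi_0(z)\Phi_0(\gamma z) \le \Phi_0(z)^2\, \one[\gamma z \in \mathcal S] + \Phi_0(\gamma z)^2\, \one[z \in \mathcal S].
\]
The two terms contribute equally, since $\gamma \mapsto \gamma^{-1}$ permutes the double cosets and preserves $v(d)$ by \eqref{eq: v}. We keep the first, and represent the double cosets by $c \ge 1$ and $d$ modulo $cq$. If $z$ and $\gamma z$ both lie in $\mathcal S$, then $|cqz+d|^2 \le 2$, whence $c \le 2N/q$ and $|cqx+d| \le 2$. The contribution is therefore at most
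\[
\frac{qN}{2} \sum_{c \le 2N/q}\ \sum_{d \md{cq}} \frac{v(d)}{cq} \int_{-2}^2 \Big| A\Big(\frac{d+t}{cq}\Big) \Big|^2 \nd t .
\]
It remains to sort $d$ by its class $h$ modulo $q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: sieve}}
Choose a Schwartz function $\Omega$ such that $1/\omega(x) = \int \Omega(s) e(sx) \nd s$ for $1 \le x \le 8$. We apply Cauchy--Schwarz in $s$, and then Lemma \ref{lem: Poincare} to the sequence $a_n e(sn/N)$. The twist shifts $t$ by $cqs/N$, which is at most $2|s|$ in absolute value. So it is absorbed on enlarging the range of $t$ to $|t| \le 2+2|s|$. After integrating against $|\Omega(s)|$, and using \eqref{eq: norm} and \eqref{eq: V dual}, we find that
\begin{multline}\label{eq: sieve}
\sum_{\chi \md q} w(\chi) \sum_{f \in \CH(q,\chi)} \bigg| \sum_n a_n \lambda_f(n) \bigg|^2 \\
\ll q^{1+\eps} \bigg( \|w\|_1 \|\CA\|^2 + \sum_{h \md q} v(h) \int_{\BR} V\Big(\CA; \frac{2N}{q}, \frac{h+t}{q}\Big) \frac{\nd t}{1+t^2} \bigg).
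\end{multline}
In view of \eqref{eq: v}, this contains Theorem \ref{thm: sieve}.

\subsection{A Single Nebentypus}
If $w$ is the indicator of one character, then $v \le 1/\varphi(q)$. Moreover, $V(\CA;C,\alpha)$ has period $1$ in $\alpha$, with mean value $\lfloor C \rfloor \|\CA\|^2$. So \eqref{eq: sieve} and a dyadic subdivision recover the classical large sieve inequality
\begin{equation}\label{eq: classical}
\sum_{f \in \CH(q,\chi)} \bigg| \sum_{n \le N} a_n \lambda_f(n) \bigg|^2 \ll (q+N)(qN)^\eps \sum_{n \le N} |a_n|^2 ,
\end{equation}
uniformly in $\chi$.

\section{The Sixth Moment: Proof of Theorem \ref{thm: main}}\label{sec: proof}

Let $w$ be the indicator of $X$, so that $\|w\|_1 = M$. If $X$ is a coset, then $\|\widehat w\|_1 = 1$. If $X$ is a progression, then $\psi$ has some order $R \ge M$, and
\[
\|\widehat w\|_1 = \frac 1R \sum_{l \md R} \bigg| \sum_{j=1}^M e\Big(\frac{jl}{R}\Big) \bigg| \ll \log 2q .
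\]
Thus Theorem \ref{thm: main} follows from \eqref{eq: weighted}, which we now prove.

\subsection{Sketch}\label{sec: sketch}
We suppress factors of $q^\eps$. In the critical range, $L(1/2,f)^3$ is modelled by $N^{-1/2} \sum_n t_n \lambda_f(n)$, with $N_1 = N_2 = N_3 = \sqrt q$. Theorem \ref{thm: sieve} leads to the moduli $c \le C \approx \sqrt q$. For a reduced class $b$ modulo $c \asymp C$, the Poisson formula in $n_3$ turns the inner sum of \eqref{eq: def V} into roughly
\[
\sum_{u \asymp q} \tau(u) \sum_{m = u\alpha + O(1)} e\Big(\frac{bm\bar u}{c}\Big).
\]
The product $um$ may be as large as $q^2$, but the points $(u,m)$ fill a strip of area only $q$. Lemma \ref{lem: thin} then suggests $V \ll (C^2+q)\,q \approx N\sqrt q$, which is what \eqref{eq: weighted} requires.

This reasoning fails only for the multiples of one short vector, which come from a good rational approximation to $\alpha$. They are cancelled by $t_n^\sharp$. In turn, $t_n^\sharp$ contains a long smooth variable, and the functional equation of $L(s,f)$ brings it within reach of \eqref{eq: classical}.

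\subsection{Initial Reductions}
Expressing $\lambda_f(p^j)$ through the two roots of the Hecke polynomial, one checks that
\[
\sum_{j \ge 0} \tau_3(p^j) \lambda_f(p^j) x^j = \frac{1 - 3\chi(p)x^2 + \chi(p)\lambda_f(p)x^3}{(1 - \lambda_f(p)x + \chi(p)x^2)^3},
\]
where $\tau_3$ is the ternary divisor function. Since $3p^{-1} + 2p^{-3/2} < 1$ for $p \ge 5$, it follows that
\[
L(s,f)^3 = \sum_{l \ge 1} \frac{g_f(l)}{l^s} \sum_{(n,6)=1} \frac{\tau_3(n)\lambda_f(n)}{n^s}, \qquad \sum_{l \ge 1} \frac{|g_f(l)|}{l^{1/2+\eps}} \ll 1,
\]
uniformly in $f$. The approximate functional equation \cite[Theorem 5.3]{IK} for $L(s,f)^3$ now gives
\[
|L(1/2,f)|^3 \le 2 \bigg| \sum_l \frac{g_f(l)}{\sqrt l} \sum_{(n_1n_2n_3,6)=1} \frac{\lambda_f(n_1n_2n_3)}{\sqrt{n_1n_2n_3}}\, H\Big(\frac{ln_1n_2n_3}{q^{3/2}}\Big) \bigg|,
\]
where
\[
H(x) = \frac{1}{2\pi i} \int_{(\eps)} \frac{\Gamma(k/2+s)^3}{\Gamma(k/2)^3} (8\pi^3x)^{-s} \frac{\nd s}{s}
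\]
decays rapidly as $x \to \infty$.

We remove the three conditions $(n_i,6)=1$ by M\"obius inversion, which replaces $n_1n_2n_3$ by $a n_1n_2n_3$ with $a \mid 216$. Then we insert a smooth dyadic partition of unity in each $n_i$. The pieces with $N = N_1N_2N_3 > q^{3/2+\eps}$ are negligible, and those with $N<1$ contribute $O(1)$. In the remaining pieces we separate the variables by the integral for $H$, and sum over $l$ absolutely. The resulting weights are $W_i(x) = W(x)x^{-1/2-s}$ for a fixed $W \in C_c^\infty[1,2]$. Their derivatives grow polynomially in $s$, while the gamma factor decays exponentially. By Cauchy--Schwarz, \eqref{eq: weighted} is thereby reduced to the following.

\begin{lem}\label{lem: dyadic}
For $a \mid 216$ and $1 \le N \le q^{3/2+\eps}$, we have
\[
\sum_{\chi \md q} w(\chi) \sum_{f \in \CH(q,\chi)} \bigg| \sum_n t_n \lambda_f(an) \bigg|^2 \ll N q^{1+\eps} \big( \|w\|_1 + \sqrt q\, \|\widehat w\|_1 \big).
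\]
\end{lem}

We prove it by treating $t_n - t_n^\sharp$ and $t_n^\sharp$ in turn.

\subsection{Application of Theorems \ref{thm: sieve} and \ref{thm: variance}}
Let $\CA$ be the sequence supported on the multiples of $a$ whose term at $an$ is $t_n - t_n^\sharp$. Then $\|\CA\|^2 \ll N^{1+\eps}$. If $d = \gcd(a,c)$, then as $y$ runs modulo $c$, the number $ay/d$ covers each class modulo $c/d$ exactly $d$ times. Hence \eqref{eq: V dual} gives
\[
V(\CA;C,\alpha) \le \sum_{d \mid a} V(\CT; C, a\alpha/d).
\]
For $C = 2aN/q$, Theorem \ref{thm: variance} shows that
\[
\sup_\alpha V(\CA;C,\alpha) \ll q^\eps \big( N^2/q + N^{4/3} \big) \ll N q^{1/2+\eps}.
\]
By Theorem \ref{thm: sieve}, with $aN$ in place of $N$, the sequence $t_n - t_n^\sharp$ satisfies the bound of Lemma \ref{lem: dyadic}.

\subsection{Functional Equation and Final Estimation}
Since $S(n,0;r) = \sum_{d \mid (n,r)} d\mu(r/d)$, we have
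\[
t_n^\sharp = \sum_{d \mid n,\ d \le \sqrt N} d \sum_{j \le \sqrt N/d} \mu(j) \rho_{dj}(n).
\]
Rename $ad$ as $d$ and $aN$ as $N$. In view of \eqref{eq: rho}, the next lemma then shows that $t_n^\sharp$ contributes $O(Nq^{1+\eps}\|w\|_1)$ in Lemma \ref{lem: dyadic}.

\begin{lem}
Let $1 \le N \ll q^2$. For $d \ll \sqrt N$, let $\kappa_d$ be smooth and supported on $[N,8N]$, with $x^j\kappa_d^{(j)}(x) \ll_j q^\eps$. Then, for every $\chi$ modulo $q$,
\[
\sum_{f \in \CH(q,\chi)} \bigg| \sum_{d \ll \sqrt N} \sum_m \kappa_d(dm) \lambda_f(dm) \bigg|^2 \ll N q^{1+\eps}.
\]
\end{lem}

\begin{proof}
We may restrict to a dyadic range $d \sim D \ll \sqrt N$. By \eqref{eq: Hecke 2}, the inner double sum equals
\[
\sum_{l \le 2D} \mu(l)\chi(l) \sum_{d \sim D/l} \sum_m \kappa_{ld}(l^2dm) \lambda_f(d)\lambda_f(m).
\]
Put $Y = N/Dl$. Only $Y/2 \le m \le 8Y$ occur. So we may insert $U(m/Y)$, where $U \in C_c^\infty(0,\infty)$ equals $1$ on $[1/2,8]$. By Mellin inversion,
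\[
\kappa_d(Nx) = \int_{\BR} \widetilde\kappa_d(t) x^{it} \nd t, \qquad \widetilde\kappa_d(t) \ll_j q^\eps (1+|t|)^{-j}.
\]
Up to a negligible error, our sum is therefore bounded by
\[
\sum_{l \le 2D} \int_{|t| \le q^\eps} |A_f B_f| \,\nd t ,
\]
where
\[
A_f = \sum_{d \sim D/l} \widetilde\kappa_{ld}(t) d^{it} \lambda_f(d), \qquad B_f = \sum_m \lambda_f(m) (m/Y)^{it} U(m/Y).
\]

We apply \eqref{eq: Voronoi} to $B_f$, take complex conjugates, and truncate by partial integration. Up to a negligible error,
\[
|B_f| = \frac{Y}{\sqrt q} \bigg| \sum_{m \le q^{1+\eps}/Y} b_m \lambda_f(m) \bigg|,
\]
with coefficients $b_m \ll 1$ that do not depend on $f$. By \eqref{eq: Hecke 1}, the product of this last sum with $A_f$ has the form $\sum_{n \le L} c_n \lambda_f(n)$, where
\[
L = \frac{2D}{l} \cdot \frac{q^{1+\eps}}{Y} = \frac{2D^2q^{1+\eps}}{N} \ll q^{1+\eps}, \qquad c_n \ll q^\eps \sqrt{L/n},
\]
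and the $c_n$ are the same for all $f \in \CH(q,\chi)$. Hence \eqref{eq: classical} gives
\[
\sum_{f \in \CH(q,\chi)} |A_fB_f|^2 \ll q^\eps \cdot \frac{Y^2}{q} \cdot qL \ll \frac{Nq^{1+\eps}}{l^2}.
\]
The lemma follows by Minkowski's inequality in $l$ and $t$.
\end{proof}

This proves Lemma \ref{lem: dyadic}, and with it \eqref{eq: weighted} and Theorem \ref{thm: main}.

\end{document}
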